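\documentclass{amsart}
\usepackage{amssymb}

\def\PSL{\operatorname{PSL}}
\def\PGL{\operatorname{PGL}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Group actions in genus $p+1$]
{Group actions of arbitrary order on Riemann surfaces of genus $p+1$, where $p$ is prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the groups $G$, and of the signatures, which occur for actions on compact Riemann surfaces of genus $g=p+1$, where $p$ is prime. No lower bound on $|G|$ is assumed. In the open case, where $p$ does not divide $|G|$, we show that the Riemann--Hurwitz formula and a condition in $G/G'$ are sufficient for existence, and we count the actions. For $p\geq 7$ we list all those with a triangle signature, and all those with $|G|>4(g-1)$.
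\end{abstract}

\maketitle

\section{\bf Introduction}

The groups $G$ which can act on a compact Riemann surface $\mathcal S$ of genus $g\geq 2$ depend strongly on the factorisation of $g-1$, and the first case to understand is that in which $g-1$ is a prime $p$. Extending work of Accola \cite{Acc}, Belolipetsky and Jones \cite[Theorem 1]{BJ} proved that for each $\lambda>6$ there is a constant $c_\lambda$ such that, if $p\geq c_\lambda$, all actions with $|G|\geq\lambda(g-1)$ belong to six infinite families. The orders $\rho(g-1)$ with $\rho=3,4,5,6$ were treated in \cite{IR,Rey}, and Izquierdo, Jones and Reyes-Carocca \cite{IJR} then classified all actions with $|G|$ divisible by $p$. For $|G|$ prime to $p$, Conder, \v Sir\'a\v n and Tucker \cite{CST} dealt with the signatures $(2,m,n)$, which correspond to orientably regular maps. The general case of order prime to $p$ is left open in \cite{IJR}. We settle it here, for every signature and every $p$.

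Some notation is needed. The dihedral and semidihedral groups $D_n$ and $SD_n$ have order $2n$, and $V_4=D_2$. For an odd prime $q$, the group $\PGL_2(q)$ has two double covers containing $\SL_2(q)$. We denote them by $2^+\PGL_2(q)$ and $2^-\PGL_2(q)$, according as the involutions outside $\PSL_2(q)$ lift to elements of order $2$ or $4$. For $q=3$ these are $2^+S_4=\GL_2(3)$ and the binary octahedral group $2^-S_4$. For $e\geq 1$, let $X[e]$ be the fibre product of $X$ and $C_{3^e}$ over $C_3$ if $X=A_4$ or $\SL_2(3)$, and that of $X$ and $D_{3^e}$ over $S_3$ if $X=S_4$ or $2^\pm S_4$. We call the following groups \emph{basic}:
\begin{itemize}
\item the trivial group, and the dihedral (including $V_4$), generalised quaternion and semidihedral $2$-groups;
\item $A_4[e]$, $\SL_2(3)[e]$, $S_4[e]$ and $2^\pm S_4[e]$;
\item $\PSL_2(q)$, $\SL_2(q)$, $\PGL_2(q)$ and $2^\pm\PGL_2(q)$, for primes $q\geq 5$.
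\end{itemize}
Our main result applies whenever $|G|$ is prime to $g-1$. The terminology for Fuchsian groups is recalled in Section~2.

\begin{theorem}\label{main}
Let $g\geq 2$, and let $G$ be a finite group of order prime to $g-1$.
\begin{itemize}
\item[\rm(a)] If $G$ acts on a compact Riemann surface of genus $g$, then $G=F\rtimes(A\times H)$, where $F$ and $A$ are cyclic and $H$ is basic. The orders of $F$, $A$ and $H$ are pairwise coprime, $|F|$ is odd, and no non-trivial Sylow subgroup of $F$ is central in $G$.
\item[\rm(b)] Let $\Gamma$ be a Fuchsian group whose signature $(h;m_1,\dots,m_r)$ satisfies
\begin{equation}\label{RH}
2(g-1)=|G|\Bigl(2h-2+\sum_{j=1}^r\Bigl(1-\frac1{m_j}\Bigr)\Bigr),
\end{equation}
and let $c_j\in G$ have order $m_j$ and conjugacy class $\mathcal C_j$. There is a surface-kernel epimorphism $\Gamma\to G$ sending the $j$-th elliptic generator into $\mathcal C_j$, for all $j$, if and only if $c_1\cdots c_r\in G'$ and, when $h=0$, no subgroup of index $2$ contains all the $c_j$.
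\item[\rm(c)] If $c_1\cdots c_r\in G'$, then the number of these epimorphisms is
$$\kappa\,\frac{|G|^{2h}\,|\mathcal C_1|\cdots|\mathcal C_r|}{|G'|},$$
where $\kappa=1-4^{-h}$ if a subgroup of index $2$ contains all the $c_j$, and $\kappa=1$ otherwise.
\end{itemize}
\end{theorem}

For example, if $p>5$ then $A_5$ acts in genus $p+1$, with quotient genus $h$ and with $a$, $b$ and $c$ periods equal to $2$, $3$ and $5$, if and only if $p=60(h-1)+15a+20b+24c$. Theorem~\ref{main} and the results of \cite{IJR}, quoted in Section~2, together determine all groups and signatures in genus $p+1$ for $p\geq 7$. The remaining genera $3$, $4$ and $6$ are covered by known tables \cite{Bre}.

Part (a) is essentially a combination of Kulkarni's observations on Sylow subgroups \cite{Kul} with the classification theorems of Zassenhaus \cite{Zas}, Suzuki \cite{Suz} and Wong \cite{Won}; those theorems are also the basis of \cite{CST}. The new parts (b) and (c) do not use this classification. They rest on the fact that, in the Frobenius character formula, the non-linear characters make no contribution to the number of epimorphisms.

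For triangle signatures, that is, for orientably regular hypermaps, the answer can be given entirely in terms of numerical parameters. Throughout, $\ell$ denotes a prime.

\begin{theorem}\label{tri}
Let $p\geq 7$ be prime.
\begin{itemize}
\item[\rm(a)] Up to the order of the periods, the actions in genus $p+1$ with signature $(m_1,m_2,m_3)$ and $p\nmid|G|$ are precisely those constructed in Section~3 from the solutions of
$$|G|=|H|\,nf_1f_2f_3,\qquad m_j=\frac{k_jf_jn}{d_j},\qquad |G|\Bigl(1-\sum_{j=1}^3\frac1{m_j}\Bigr)=2p$$
in which
\begin{itemize}
\item[\rm(i)] $H$, $(k_1,k_2,k_3)$ and $(t_1,t_2,t_3)$ are given by a row of Table~1 in the Appendix;
\item[\rm(ii)] $n$ is prime to $|H|$, and $d_1,d_2,d_3$ are pairwise coprime divisors of $n$, one of which is even if $n$ is even;
\item[\rm(iii)] $f_1,f_2,f_3$ are prime to each other and to $2n|H|$, and $\gcd(\ell-1,d_jt_j)>1$ for each $\ell\mid f_j$.
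\end{itemize}
\item[\rm(b)] Put $w=n/(d_1d_2d_3)$, and let $\delta_\ell=1$ if $\ell\mid d_1d_2d_3$ and $\delta_\ell=2$ otherwise. With $\nu$ as in Table~1, each solution gives exactly
$$\nu\,w\prod_{\ell\mid w}\Bigl(1-\frac{\delta_\ell}{\ell}\Bigr)\prod_{j=1}^3\prod_{\ell\mid f_j}\bigl(\gcd(\ell-1,d_jt_j)-1\bigr)$$
normal surface subgroups of the triangle group $\Gamma(m_1,m_2,m_3)$.
\item[\rm(c)] If the three periods are distinct, then $G=\Aut(\mathcal S)$, and different subgroups give non-isomorphic surfaces $\mathcal S$.
\end{itemize}
\end{theorem}

Thus, for instance, there are exactly four surfaces of genus $180$ on which $\PSL_2(11)$ acts with signature $(5,6,11)$. From Theorems~\ref{main} and \ref{tri} we obtain all the \emph{large} groups, those of order greater than $4(g-1)$.

\begin{theorem}\label{large}
Let $g=p+1$ with $p\geq 7$ prime. A group $G$ with $|G|>4(g-1)$ and $p\nmid|G|$ acts in genus $g$ with signature $\sigma$ if and only if $G$ and $\sigma$ appear in one of the fourteen families in Table~2 or among the sporadic cases in Table~3. There are no sporadic cases with $p>79$.
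\end{theorem}

The families I--VIII in Table~2 correspond to maps, so they are already covered by \cite{CST}. Several others are familiar from the study of groups of order linear in $g$; see \cite{BCI,CK,CI}. The point of Theorem~\ref{large} is that the list is complete. It also gives the sharp form of the theorem of Belolipetsky and Jones, whose proof requires $c_\lambda>(20!)^2$ when $\lambda\leq 20/3$.

\begin{corollary}\label{sharp}
Let $g=p+1$ with $p\geq 41$ prime. Apart from the six families of \cite{BJ}, the only actions in genus $g$ with $|G|>6(g-1)$ are those in Table~2 with signatures
$$(2,6,g+2),\qquad (3,3,g+2),\qquad (3,3,2g+1),\qquad (2,6,3g),$$
and with orders $6g+12$, $6g+12$, $6g+3$ and $6g$ respectively. The first exists for every such $p$. Hence, given $\lambda>6$, all actions with $|G|\geq\lambda(g-1)$ lie in the six families if and only if $p>18/(\lambda-6)$.
\end{corollary}

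The first assertion fails for $p=37$, where a group of order $240$ acts with signature $(2,8,15)$. For signatures other than triangles we count the epimorphisms, but we do not sort them into topological equivalence classes or determine the full automorphism groups of the individual surfaces.

\section{\bf Preliminaries}

All actions are faithful and conformal. A Fuchsian group $\Gamma$ of signature $(h;m_1,\dots,m_r)$ has generators $\alpha_i,\beta_i$ $(1\leq i\leq h)$ and elliptic generators $\gamma_1,\dots,\gamma_r$, with defining relations
$$\gamma_j^{m_j}=\prod_i[\alpha_i,\beta_i]\prod_j\gamma_j=1.$$
We omit $h$ from the signature when $h=0$. An epimorphism $\theta$ from $\Gamma$ to a finite group $G$ is \emph{surface-kernel} if each $\theta(\gamma_j)$ has order $m_j$. Its kernel $K$ then uniformises a surface $\mathcal S$ on which $G$ acts, with genus $g$ given by \eqref{RH}, and every action arises in this way. We have $\Aut(\mathcal S)\cong N(K)/K$, where $N(K)$ is the normaliser in $\PSL_2(\mathbf R)$.

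A \emph{triple} for $G$ is a generating triple $(c_1,c_2,c_3)$ with $c_1c_2c_3=1$, and its \emph{type} is the list of orders of its entries. Isomorphism classes of triples of hyperbolic type $(m_1,m_2,m_3)$ correspond bijectively to normal surface subgroups of finite index in $\Gamma(m_1,m_2,m_3)$. Indices of triples are read mod~$3$. The usual braid moves allow us to permute the entries, up to conjugacy.

Let $\mathcal C_1,\dots,\mathcal C_r$ be unions of conjugacy classes of a finite group $X$, with $\mathcal C_j$ consisting of elements of order $m_j$. By the Frobenius formula (see \cite{Jon}), the number of homomorphisms $\theta:\Gamma\to X$ with $\theta(\gamma_j)\in\mathcal C_j$ for all $j$ is
\begin{equation}\label{Frob}
|X|^{2h-1}\sum_\chi\omega(\chi),\qquad\text{where}\quad
\omega(\chi)=\chi(1)^{2-2h}\prod_{j=1}^r\sum_{c\in\mathcal C_j}\frac{\chi(c)}{\chi(1)}
\end{equation}
and $\chi$ runs over the irreducible characters of $X$. This holds whether or not the signature is hyperbolic.

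We use standard finite group theory \cite{Hup}, in particular the following facts. If all Sylow subgroups of $M$ are cyclic, then $M'$ and $M/M'$ are cyclic, and $M$ has a normal complement for the least prime dividing $|M|$. A cyclic Sylow subgroup $P$ of any group $G$ satisfies $P\leq G'$ or $P\cap G'=1$, the latter exactly when $P$ is central in its normaliser. We also need one deeper result.

\smallskip
\noindent{\bf Theorem} (Suzuki \cite{Suz}, Wong \cite{Won}). {\it Let $G$ be a non-solvable finite group whose Sylow subgroups of odd order are cyclic, and whose Sylow $2$-subgroups have a cyclic subgroup of index $2$. Then $G$ has a subgroup $M\times U$ of index at most $2$, where $U\cong\PSL_2(q)$ or $\SL_2(q)$ for a prime $q\geq 5$, and $|M|$ is prime to $|U|$.}
\smallskip

Now let $g=p+1$ with $p\geq 7$ prime. If an automorphism of order $p$ has $f$ fixed points, then $2p=p(2h-2)+f(p-1)$, where $h$ is the genus of the quotient. Hence $p\mid f$, and $f>0$ would give $p\leq 5$. Therefore
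\begin{equation}\label{free}
\text{no period of an action in genus $p+1$ is divisible by $p$.}
\end{equation}
Let $G_{p,s}$ be the subgroup of order $ps$ in $\operatorname{AGL}_1(p)$, which exists when $s\mid p-1$. By \cite[Theorem 1]{IJR}, the actions with $p\mid|G|$ and $|G|\geq 3p$ are as follows:
\begin{itemize}
\item $G_{p,6}\times C_2$, $G_{p,10}$ and $G_{p,8}$, with signatures $(2,6,6)$, $(2,5,10)$ and $(2,8,8)$;
\item $G_{p,6}$ with $(3,6,6)$ or $(2,2,3,3)$, and $G_{p,3}\times C_2$ with $(3,6,6)$;
\item $G_{p,5}$, $G_{p,4}$, $D_{2p}$ and $G_{p,3}$, with $(5,5,5)$, $(2,2,4,4)$, $(2,2,2,2,2)$ and $(3,3,3,3)$;
\item $\PSL_2(13)$ with $(2,3,7)$ for $p=13$, and $\PGL_2(7)$ and $\PSL_2(7)$ with $(2,3,8)$ and $(3,3,4)$ for $p=7$.
\end{itemize}
If $|G|=p$ or $2p$, then \eqref{free} leaves $C_p$ with signature $(2;-)$, the groups $C_{2p}$ and $D_p$ with $(1;2,2)$, and $D_p$ with $(2,2,2,2,2,2)$, all of which occur.

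The next lemma, which goes back to \cite{Kul}, contains everything we need from the coprimality hypothesis.

\begin{lemma}\label{lcm}
Suppose that \eqref{RH} holds, that $\gcd(|G|,g-1)=1$, and that $G$ has elements of orders $m_1,\dots,m_r$. Let $L$ be their least common multiple, and let $T$ be a Sylow $2$-subgroup of $G$. Then $|G|=L$ or $2L$. In particular, the Sylow subgroups of odd order are cyclic, and $T$ has a cyclic subgroup of index at most $2$. If $T$ is not cyclic, then $|G|=2L$ and an odd number of the $m_j$ are divisible by $|T|/2$.
\end{lemma}

\begin{proof}
We have
$$2(g-1)=\frac{|G|}{L}\Bigl(L(2h-2+r)-\sum_j\frac L{m_j}\Bigr),$$
and the integer $|G|/L$ is prime to $g-1$, so it divides $2$. If $T$ is not cyclic, then $|G|=2L$, $L$ is even and $g-1$ is odd. So $\sum L/m_j$ is odd. Finally, $L/m_j$ is odd exactly when $|T|/2$ divides $m_j$.
\end{proof}

Wilde \cite{Wil} conjectured that if an irreducible character $\chi$ of $X$ is non-zero at $c$, then the order of $c$ divides $|X|/\chi(1)$; a proof has recently been announced \cite{WC}. We need only a special case, which already follows from \cite[\S2]{Wil}. We include a direct proof along similar lines.

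\begin{lemma}\label{vanish}
Let $X$ be a group of order $L$ or $2L$, where $L=\operatorname{lcm}(m_1,\dots,m_r)$. If $\chi$ is an irreducible character of $X$ whose degree does not divide $|X|/L$, then for some $j$ it vanishes on all elements of order $m_j$.
\end{lemma}

\begin{proof}
There is a prime $\ell$ such that $i\ell\mid\chi(1)$, where $i\in\{1,2\}$ is the $\ell$-part of $|X|/L$. Choose $j$ so that $m_j$ and $L$ have the same $\ell$-part $n$. Since $\chi(1)$ divides $|X|$, we have $n>1$. Suppose that $\chi(c)\neq 0$, where $c$ has order $m_j$, and let $x$ be the $\ell$-part of $c$. Then $P=\langle x\rangle$ has index $i$ in a Sylow $\ell$-subgroup. The group $C_X(x)/P$ has Sylow $\ell$-subgroups of order at most $i$, so it has a normal $\ell$-complement. The preimage of this complement is $P\times Y$, where $Y$ is the set of elements of $C_X(x)$ of order prime to $\ell$.

For $y\in Y$, the $\ell$-part of $|X:C_X(xy)|$ divides $i$. Since $|X:C_X(xy)|\chi(xy)/\chi(1)$ is an algebraic integer, so is $\chi(xy)/\ell$. Write the restriction of $\chi$ to $P\times Y$ as $\sum_\eta\xi_\eta\otimes\eta$, where $\eta$ runs over the irreducible characters of $Y$ and each $\xi_\eta$ is zero or a character of $P$. Then
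$$|Y|\,\xi_\eta(x)=\sum_{y\in Y}\chi(xy)\overline{\eta(y)},$$
so $\xi_\eta(x)/\ell$ is an algebraic integer. As $c\in xY$, it is non-zero for some $\eta$. Its Galois conjugates are the numbers $\xi_\eta(x')/\ell$, with $x'$ a generator of $P$. The inequality of arithmetic and geometric means now gives $\sum_{x'}|\xi_\eta(x')|^2\geq\varphi(n)\ell^2$.

By orthogonality in $Y$, the sum of $|\chi|^2$ over the set $W$ of all products $x'y$ is therefore at least $|Y|\varphi(n)\ell^2$. Put $N=N_X(P)$. The $|X:N|$ conjugates of $W$ are disjoint and do not contain $1$, so $|X|>|X:N|\,|Y|\varphi(n)\ell^2$. This says that $|N:P\times Y|>\ell(\ell-1)$. But the $\ell$-part of this index divides $i\leq\ell$, and its $\ell'$-part divides $|\Aut(P)|$ and hence $\ell-1$. This is a contradiction.
\end{proof}

\section{\bf Existence results}

In this section we construct the triples in Theorem~\ref{tri}. We treat basic groups and cyclic groups first, and then combine them.

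Let $H\neq 1$ be basic, with Sylow $2$-subgroup $T$. A triple $(y_1,y_2,y_3)$ for $H$, of type $(k_1,k_2,k_3)$, is \emph{admissible} if $\operatorname{lcm}(k_1,k_2,k_3)=|H|/2$ and an odd number of the $k_j$ are divisible by $|T|/2$. We put $t_j=|H:H'\langle y_j\rangle|$.

\begin{lemma}\label{basic}
Up to permutation, the admissible triples have the types and the values $t_j$ shown in rows $2$--$14$ of Table~1. For each type there are $\nu$ isomorphism classes of triples.
\end{lemma}

\begin{proof}
All the listed types satisfy the two conditions. In each case the $t_j$ can be read off from the description of the triples below.

\emph{Rows $2$--$4$.} A triple maps to the three involutions of $H/H'\cong V_4$. So one entry, say $y_3$, generates a cyclic subgroup of index $2$, and the cosets containing $y_1$ and $y_2$ determine their orders. The pair $y_1,y_3$ satisfies the standard presentation of $H$, so $\nu=1$.

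\emph{Row $5$.} One entry, say $y_3$, has even order, so it maps to an involution of $A_4$. The image in $A_4$ is then the unique triple of type $(3,3,2)$. In $C_{3^e}$ the first two entries map to generators, and the third has order $3^i$ with $i<e$. There are $\varphi(3^i)$ such triples for $C_{3^e}$ up to isomorphism. Each of them, paired with the triple for $A_4$, generates the fibre product.

\emph{Row $7$.} One entry maps to a $4$-cycle in $S_4$, and another to a $3$-cycle. The remaining entry maps to an odd permutation, which by the parity condition is a transposition. So the triple is obtained by pairing the unique triples of type $(2,4,3)$ for $S_4$ and $(2,2,3^e)$ for $D_{3^e}$.

\emph{Rows $10$ and $12$.} Let $\{\alpha,\beta\}=\{(q\pm1)/2\}$, with $\alpha$ odd. Every element of $\PSL_2(q)$ has order dividing one of the pairwise coprime numbers $\alpha,\beta,q>1$, so the type is $(\alpha,\beta,q)$.

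In $\PGL_2(q)$ every order divides $2\alpha$, $2\beta$ or $q$, and the least common multiple must be $2\alpha\beta q$. So we may take $k_3=q$, $k_2=2\beta$ and $k_1\in\{\alpha,2\alpha\}$. As $y_2\notin H'$ and $y_3\in H'$, we have $y_1\notin H'$, so $k_1=2\alpha$.

Neither group has an irreducible character of degree $2$. By \eqref{Frob} and Lemma~\ref{vanish}, the number of solutions of $y_1y_2y_3=1$ with these orders is $N_1N_2N_3/|H'|$, where $N_j$ is the number of elements of order $k_j$. Each solution generates a subgroup of index at most $2$, not contained in $H'$ in row~12, so it generates $H$. We have $N_3=q^2-1=4\alpha\beta$, and $N_j=\varphi(k_j)|H|/(2k_j)$ for $j=1,2$. Dividing by $|\Aut(H)|=4\alpha\beta q$ gives $\nu$.

\emph{The remaining rows.} Here $H$ has a central subgroup $Z\leq H'$ of order $2$, and $H/Z$ appears in row $5$, $7$, $10$ or $12$. An element of $T$ has order $|T|/2$ exactly when its image in $T/Z$ has order $|T|/4$, so admissible triples map to admissible triples.

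Each triple for $H/Z$ has four lifts with product $1$, and they generate $H$ because $Z$ lies in the Frattini subgroup. Two lifts are isomorphic exactly when they differ by an element of $\Hom(H,Z)$. An element of odd order $k$ has one lift of order $k$ and one of order $2k$. Both lifts of an element of even order $k$ have order $2k$, except for the first entry in rows $8$ and $13$, where both have order $k$.

In rows $6$ and $11$ the group $\Hom(H,Z)$ is trivial, and the four lifts are distinguished by their types. In the other rows it has order $2$, and the two classes of lifts are distinguished by $k_3$.
\end{proof}

Next let $(z_1,z_2,z_3)$ be a triple for a cyclic group $A$ of order $n$, and put $d_j=|A:\langle z_j\rangle|$ and $n_j=n/d_j$. Any two entries generate $A$, so the $d_j$ are pairwise coprime. We count such triples one prime at a time. Suppose that $n=\ell^s>1$. If some $d_j>1$, we can normalise $z_{j+1}$ and choose $z_j$ in $\varphi(n/d_j)$ ways. If all $d_j=1$, we can normalise $z_1$ and choose $z_2$ in $n(1-2/\ell)$ ways. In general, therefore, the number of isomorphism classes is
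\begin{equation}\label{cyc}
w\prod_{\ell\mid w}\Bigl(1-\frac{\delta_\ell}{\ell}\Bigr),
\end{equation}
in the notation of Theorem~\ref{tri}(b). This is positive unless $n$ is even and all the $d_j$ are odd.

Now take parameters satisfying (i), (ii) and (iii) of Theorem~\ref{tri}, and triples $(y_j)$ for $H$ and $(z_j)$ for $A$ with these parameters. The elements $q_j=(z_j,y_j)$ form a triple for $Q=A\times H$. The quotient of $Q$ by the normal closure of $q_j$ is cyclic of order $d_jt_j$, generated by $q_{j+1}$. Choose $u_j$ mod~$f_j$ such that
\begin{equation}\label{units}
u_j^{d_jt_j}\equiv 1 \pmod{f_j},\qquad \gcd(u_j-1,f_j)=1.
\end{equation}
Since $f_j$ is prime to $d_jt_j$, there are $\prod_{\ell\mid f_j}(\gcd(\ell-1,d_jt_j)-1)$ choices. Let $Q$ act on $F_j=\langle x_j\rangle\cong C_{f_j}$ so that $q_j$ acts trivially and $q_{j+1}$ as the $u_j$-th power map. Put
$$F=F_1\times F_2\times F_3,\qquad G=F\rtimes Q.$$
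Then $G$ is the fibre product over $Q$ of the three groups $G_j=F_j\rtimes Q$. Define $c_1,c_2,c_3\in G$ by requiring that, for each $j$, the images of $c_j,c_{j+1},c_{j+2}$ in $G_j$ are
\begin{equation}\label{normal}
x_jq_j,\qquad q_{j+1},\qquad (x_jq_jq_{j+1})^{-1}.
\end{equation}
Clearly $c_1c_2c_3=1$. For $i\neq j$, the element $c_j$ centralises no non-identity element of $F_i$. Hence $c_j^{k_jn_j}$ lies in $F_j$, and by \eqref{normal} it generates $F_j$. So $(c_1,c_2,c_3)$ is a triple for $G$, and $c_j$ has order $m_j=k_jn_jf_j$.

If $|G|(1-\sum 1/m_j)=2p$, this triple gives an action in genus $p+1$. Every prime dividing $|G|$ divides a period, so for $p\geq 7$ it follows from \eqref{free} that $p\nmid|G|$.

\section{\bf Proof of Theorem 1(a)}

Let $c_1,\dots,c_r$ be the images of the elliptic generators, so that $c_1\cdots c_r\in G'$, and let $T$ be a Sylow $2$-subgroup of $G$. By Lemma~\ref{lcm}, the Sylow subgroups of odd order are cyclic and $T$ has a cyclic subgroup of index at most $2$.

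Suppose that $T$ is $C_{2^s}\times C_2$ with $s\geq 2$, or the modular group of order $2^{s+1}$ with $s\geq 3$. Its elements of order less than $2^s$ form a subgroup $T_0$ of index $2$. Conjugate elements have equal orders, so the focal subgroup theorem gives $T\cap G'\leq T_0$. Thus $T\to T/T_0$ extends to a homomorphism on $G$, which is non-trivial on $c_j$ exactly when $2^s\mid m_j$. By Lemma~\ref{lcm} this happens for an odd number of $j$, contradicting $c_1\cdots c_r\in G'$. Hence $T$ is cyclic, dihedral, generalised quaternion or semidihedral.

We next find a normal Hall subgroup $M$, with all its Sylow subgroups cyclic, such that $H=G/M$ is basic.

\smallskip
{\it Case A\/}: $T$ is cyclic. Take $M=G$.

\smallskip
{\it Case B\/}: $T$ is not cyclic and $G$ is solvable. Let $O$ be the largest normal subgroup of odd order, and put $\overline G=G/O$. If $\overline G$ is a $2$-group, take $M=O$. Otherwise let $E$ be the largest normal $2$-subgroup of $\overline G$. It contains its centraliser, so $\Aut(E)$ is not a $2$-group. As $E$ embeds in $T$, this forces $E\cong V_4$ or $Q_8$, with automorphism group $S_3$ or $S_4$. Hence $\overline G$ is $A_4$, $S_4$, $\SL_2(3)$ or $2^\pm S_4$, and $E\leq\overline G'$.

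Let $M$ be the normal $3$-complement of $O$. Then $B=O/M$ is a cyclic normal $3$-subgroup of $H=G/M$, so $H'$ centralises $B$. The preimage of $E$ in $H$ is therefore $B\times E_0$, with $E_0$ normal in $H$. The group $H/E_0$ has a cyclic Sylow $3$-subgroup and is an extension of $B$ by $C_3$ or $S_3$, so it is $C_{3^e}$ or $D_{3^e}$. Since $B\cap E_0=1$, we obtain $H\cong\overline G[e]$.

\smallskip
{\it Case C\/}: $G$ is not solvable. Take $M$ and $U$ as in the theorem of Suzuki and Wong. Then $M$ is a normal Hall subgroup of odd order, and $H=G/M$ contains $U$ with index at most $2$. Suppose that the index is $2$, so that $|T|\geq 8$ and $|Z(T)|=2$. If $C_H(U)\not\leq U$, then $H=U\,C_H(U)$, where $C_H(U)$ is central of order $2|Z(U)|$. This gives $|Z(T)|\geq 4$, which is false. So $H/Z(U)\cong\Aut(U)\cong\PGL_2(q)$, and $H$ is basic.

\smallskip
In each case put $F=M\cap G'$. Since $M'$ is cyclic, it is centralised by $G'$. Since $F/M'$ is also cyclic, $F$ is abelian, and hence cyclic. A Sylow subgroup of $M$ lies in $G'$ or meets it trivially, so $F$ is a normal Hall subgroup of $G$, and none of its non-trivial Sylow subgroups is central. Its order is odd, because $|M|$ is odd in Cases B and C, while in Case A the group $G$ has a normal $2$-complement with cyclic quotient.

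The cyclic group $A=M/F$ is a normal Hall subgroup of $G/F$ meeting the commutator subgroup trivially, so it is central. Two applications of the Schur--Zassenhaus Theorem give $G/F\cong A\times H$ and $G\cong F\rtimes(A\times H)$. \qed

\smallskip
For later use we note that in any decomposition as in Theorem~\ref{main}(a), the subgroups $M=FA$ and $F=M\cap G'$ are determined by $G$. Indeed, $H=1$ exactly when $T$ is cyclic. Otherwise the set of primes dividing $|H|$ is $\{2\}$ if $G$ has a normal $2$-complement, is $\{2,3\}$ if $G$ is solvable and has none, and is that of the non-abelian composition factor if $G$ is not solvable.

\section{\bf Proof of Theorem 1(b) and (c)}

The conditions in (b) are clearly necessary, and their sufficiency follows from (c). So assume that $c_1\cdots c_r\in G'$, and let $\Theta$ be the set of homomorphisms $\theta:\Gamma\to G$ with $\theta(\gamma_j)\in\mathcal C_j$ for all $j$. Put $\Pi=|\mathcal C_1|\cdots|\mathcal C_r|$. In \eqref{Frob}, each linear character $\chi$ of $G$ has $\omega(\chi)=\Pi$.

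Any subgroup meeting every $\mathcal C_j$ has order divisible by $L$. By Lemma~\ref{lcm} it is either $G$ or a subgroup of index $2$, and in the latter case it has order $L$ and contains every $\mathcal C_j$. This applies to the image of each $\theta\in\Theta$, and to the subgroup $N$ generated by the $\mathcal C_j$.

\smallskip
{\it Case A\/}: $N=G$. Every $\theta\in\Theta$ is then surjective. We claim that each non-linear irreducible character $\chi$ vanishes at some $c_j$. Granting this, \eqref{Frob} gives $|\Theta|=|G|^{2h-1}|G:G'|\,\Pi$, as required.

By Lemma~\ref{vanish} we may assume that $\chi(1)=2$. The corresponding projective image $\overline G\leq\PGL_2(\mathbf C)$ of $G$ is not cyclic, so it is dihedral, $A_4$, $S_4$ or $A_5$. A matrix whose projective image has order $2$ has trace $0$, so it is enough to find some $c_j$ which maps to an involution of $\overline G$.

If $\overline G$ is dihedral, then some $c_j$ maps outside the rotation subgroup, because $N=G$, and its image is an involution. In the other cases a Sylow $2$-subgroup $T$ of $G$ is not cyclic. By Lemma~\ref{lcm}, the set $J$ of those $j$ for which $|T|/2$ divides $m_j$ has odd size. For $j\in J$, the $2$-part of $c_j$ maps to a generator of a subgroup of index at most $2$ in a Sylow $2$-subgroup of $\overline G$. If $\overline G=A_4$ or $A_5$, the image of $c_j$ thus has even order, so it is an involution.

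Finally let $\overline G=S_4$. For $j\in J$ the image of $c_j$ is a $4$-cycle. Conversely, a cyclic subgroup $R$ of index $2$ in $T$ maps onto the subgroup $C_4$ of $D_4$ and is its full preimage, so every element of $T$ which maps to a $4$-cycle generates $R$. Hence $c_j$ maps to a $4$-cycle exactly when $j\in J$. Since $|J|$ is odd and $c_1\cdots c_r$ maps to an even permutation, some $c_j$ maps to a transposition. This proves the claim.

\smallskip
{\it Case B\/}: $|G:N|=2$. Now $|N|=L$, and the non-surjective members of $\Theta$ are the homomorphisms into $N$. Let $\Sigma_1$ and $\Sigma_2$ be the sums of $\omega(\psi)$ over the irreducible characters $\psi$ of $N$ which are, respectively, invariant and not invariant under $G$. By \eqref{Frob}, the number of non-surjective members of $\Theta$ is $|N|^{2h-1}(\Sigma_1+\Sigma_2)$.

Each invariant $\psi$ has two extensions $\chi$ to $G$, with $\omega(\chi)=\omega(\psi)$. The other $\psi$ fall into conjugate pairs. Each pair induces a single irreducible character $\chi$ of $G$, with $\omega(\chi)=2^{2-2h}\omega(\psi)$, since the $\mathcal C_j$ are invariant under $G$. These are all the irreducible characters of $G$, so
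$$|\Theta|=|G|^{2h-1}\bigl(2\Sigma_1+2^{1-2h}\Sigma_2\bigr)=|N|^{2h-1}\bigl(4^h\Sigma_1+\Sigma_2\bigr).$$
The number of epimorphisms is therefore $(4^h-1)|N|^{2h-1}\Sigma_1$.

By Lemma~\ref{vanish}, applied to $N$, we have $\omega(\psi)=0$ for every non-linear $\psi$. The invariant linear characters of $N$ are the restrictions of the linear characters of $G$, so $\Sigma_1=|N:G'|\,\Pi$. This gives $(1-4^{-h})|G|^{2h}\Pi/|G'|$ epimorphisms. \qed

\section{\bf Proof of Theorem 2(a) and (b)}

Existence was proved in Section~3. Conversely, let $(c_1,c_2,c_3)$ be a triple for $G$ which gives an action in genus $p+1$, with $p\nmid|G|$. Write $G=F\rtimes Q$ with $Q=A\times H$, as in Theorem~\ref{main}(a), and let $q_j=(z_j,y_j)$ be the image of $c_j$ in $Q$. The order of $y_j$ is the largest divisor of $m_j$ composed of primes dividing $|H|$. So if $H\neq 1$, the triple $(y_j)$ is admissible by Lemma~\ref{lcm}. After a permutation it therefore appears in Table~1, by Lemma~\ref{basic}. The triple $(z_j)$ satisfies condition (ii).

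Let $P\neq 1$ be a Sylow $\ell$-subgroup of $F$. By Lemma~\ref{lcm}, $|P|$ divides some $m_j$, and since $P$ is normal, $P\leq\langle c_j\rangle$. The group $G/C_G(P)$ is then generated by $c_{j+1}$. It is non-trivial and has order prime to $\ell$. Hence $c_{j+1}$ acts on $P$ as a power map with exponent $u\not\equiv 1$ mod~$\ell$, and $c_{j+2}$ acts as its inverse. In particular, $j$ is determined by $P$.

Let $F_j$, of order $f_j$, be the product of the subgroups $P$ with this value of $j$. Then $q_j$ centralises $F_j$, and $q_{j+1}$ acts on it with an exponent $u_j$ satisfying \eqref{units}. So (iii) holds, and $G$ is the group constructed in Section~3 from these data.

Consider the image of the triple in $G_j=F_j\rtimes Q$. As $u_j-1$ is a unit mod~$f_j$, conjugation by a suitable element of $F_j$ takes $c_{j+1}$ to $q_{j+1}$. The image of $c_j$ is $xq_j$ for a generator $x$ of $F_j$, and an automorphism of $G_j$ fixing $Q$ takes $x$ to $x_j$. This brings the triple to the form \eqref{normal}. These automorphisms of the three groups $G_j$ all induce the identity on the quotient $Q$, so together they define an automorphism of $G$. This proves (a).

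By the remark at the end of Section~4, the isomorphism class of $(c_j)$ determines those of $(y_j)$ and $(z_j)$, and also the $f_j$ and $u_j$. So different choices in the construction give non-isomorphic triples. Part (b) now follows from Lemma~\ref{basic}, formula \eqref{cyc} and the count of solutions of \eqref{units}. \qed

\section{\bf The case where $|G|>4(g-1)$}

We now prove Theorem~\ref{large}. By \eqref{RH}, the condition $|G|>4p$ means that $\sigma$ is one of
$$(m_1,m_2,m_3)\ \text{ with }\ \sum\frac1{m_j}>\frac12,\qquad (2,2,2,m)\ \ (m\geq 3),\qquad (2,2,3,m)\ \ (m=3,4,5).$$
Note that $|G|>28$ and that $g$ is even. For triangle signatures we use Theorem~\ref{tri}(a), which gives both the possibilities and their existence. Recall that $m_j=k_jn_jf_j$, that any two of the $n_j$ have least common multiple $n$, and that $f_j=1$ if $d_jt_j=1$.

\smallskip
{\it Case A\/}: triangles with $H=1$. Let $m_1$ be the least period, so $m_1\leq 5$. If $f_1>1$, then $f_1=3$ or $5$ and $n_1=1$. So $\sigma=(f_1,n,n)$, with $n$ even, and $|G|=f_1n$. The inequalities leave only $(3,10,10)$ and $(5,6,6)$, both with $p=7$.

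If $f_1=1$, then $m_1=n_1$ is a prime power divisible by the coprime numbers $d_2$ and $d_3$. We may therefore assume that $d_3=f_3=1$. With $d=d_1$ and $a=f_2$ we have
$$\sigma=(m_1,\;m_1ad/d_2,\;m_1d),\qquad |G|=m_1ad.$$
If $m_1=2$, then $d_2=1$ and $d_2=2$ give families I and II. Let $m_1\geq 3$. If $a=1$, then $\sum 1/m_j>1/2$ gives $d<2(d_2+1)/(m_1-2)$, so $|G|\leq 21$, which is too small. Hence $a>1$ and $d_2>1$.
\begin{itemize}
\item If $m_1=3$, then $a\geq 7$ and $\sigma=(3,ad,3d)$, so $d\leq 2$. The value $d=1$ gives family IX. The value $d=2$ gives $2p=3a-3$, which is impossible.
\item If $m_1=4$, then $d$ is odd. For $d\geq 3$ the other two periods are at least $15$ and $12$, which is too large, so $d=1$. Then $d_2=4$ gives family XI, while $d_2=2$ makes $p=a-1$ even.
\item If $m_1=5$, then $a\geq 11$ and $\sum 1/m_j<1/2$.
\end{itemize}

\smallskip
{\it Case B\/}: triangles with $H\neq 1$ and some $m_j=2$. Here $k_j=2$ and $n_j=f_j=1$. For the other two indices $i$ we have $d_i=1$ and $n_i=n$; put $d=n$. The rows of Table~1 with an entry $k_j=2$ are $2$, $4$, $5$ (with $i=0$), $7$, $8$ and $10$ (with $q=5$). They give families III to VIII respectively.

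\smallskip
{\it Case C\/}: triangles with $H\neq 1$ and all $m_j\geq 3$. In rows $2$--$4$ all the periods are even, so $\sigma$ is $(4,4,m)$, $(4,6,6)$, $(4,6,8)$ or $(4,6,10)$. The second of these gives $|G|=24p/5$, so it is excluded. For the others, the $2$-parts of the periods determine the row, and $n=1$. We obtain family XII from row~$3$, the group $C_3\rtimes SD_8$ from row~$4$, and $C_{15}\rtimes D_4$ from row~$2$.

In rows $5$--$14$, $n$ is prime to $6$, and at most one $k_j$ equals $2$. If $n>1$, then two of the $n_j$ are at least $5$, so $\sum 1/m_j\leq 1/3+1/10+1/15=1/2$. Hence $n=1$ and $f_1=f_2=1$. We take the rows in turn.
\begin{itemize}
\item In rows $5$ and $6$ we need $e=1$, since $2/9+1/4<1/2$. Then $\sigma$ is $(3,3,2f_3)$ or $(3,3,4f_3)$, giving family X, or it is $(3,6,4f_3)$ or $(6,6,4f_3)$. The third gives $p=6f_3-3$, and the fourth forces $f_3=1$ and $|G|=24$, so both are excluded.
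\item Rows $7$ and $8$ have $m_1=2$, so they do not occur here.
\item In row $9$ we need $m_3<8$. So $G=2^-S_4$, with $\sigma=(3,4,8)$ or $(4,6,8)$.
\item In rows $10$--$14$ the inequality leaves row~$10$ with $q=7$, row~$11$ with $q=5$ or with $q=7$ and $\varepsilon=1$, and row~$12$ with $q=5$ and $f_3=1$. These are the non-solvable entries of Table~3.
\end{itemize}

\smallskip
{\it Case D\/}: four periods. For $\sigma=(2,2,3,m)$ with $m=3,4,5$ we have $|G|=6p$, $24p/5$ and $30p/7$ respectively. So $m=5$, $p=7$ and $|G|=30$. Since $|G:G'|\leq 2$, we have $G=D_{15}$, and this action exists by Theorem~\ref{main}(b).

For $\sigma=(2,2,2,m)$, the group $G$ is generated by involutions, $|G|(m-2)=4mp$, and $|G|=L$ or $2L$. Suppose that $m$ is odd. Then $|G|=4m$ and $m=g+1$. As $G/G'$ has exponent at most $2$, Theorem~\ref{main}(a) shows that $A=1$ and that $H$ is $V_4$ or $\PSL_2(q)$. The latter has no cyclic subgroup of index at most $4$, so $G$ belongs to family XIII. Each such group occurs, by Theorem~\ref{main}(b) applied to the three involutions of $V_4$ and a generator of $F=G'$.

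Suppose that $m$ is even. Since $G$ is not cyclic, $|G|=2m$ and $m=2g$. So $G$ has a cyclic subgroup $\langle c\rangle$ of index $2$, and its Sylow $2$-subgroup, of order at least $8$, is a quotient of $G$. Being generated by involutions, this quotient is the dihedral group $H$, and $A=1$. An involution $t\notin\langle c\rangle$ acts non-trivially on each Sylow subgroup of $F$, so it inverts $c$, and $G=D_{2g}$. This is family XIV, which occurs by Theorem~\ref{main}(b) applied to $t,tc,c^g,c$. The proof of Theorem~\ref{large} is complete. \qed

\section{\bf Proof of Theorem 2(c) and Corollary 4}

By Singerman's list \cite{Sin}, a triangle group $\Gamma$ with distinct periods is properly contained in a Fuchsian group only through the non-normal inclusions $\Gamma(2,m,2m)<\Gamma(2,3,2m)$ and $\Gamma(3,m,3m)<\Gamma(2,3,3m)$, of index $3$ and $4$. If $G\neq\Aut(\mathcal S)$, then $\Aut(\mathcal S)$ is therefore a large group of order prime to $p$, with a signature $(2,3,m')$. No such signature occurs in Tables~2 and 3 for $p\geq 7$. Hence $G=\Aut(\mathcal S)$ and $N(K)=\Gamma$. An element of $\PSL_2(\mathbf R)$ conjugating one such subgroup $K$ to another must then normalise $\Gamma$. It therefore lies in $\Gamma$, and the two subgroups are equal. This proves Theorem~\ref{tri}(c).

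\smallskip
For Corollary~\ref{sharp}, let $p\geq 41$ and $|G|>6p$. If $p\mid|G|$, the list in Section~2 leaves cases (i)--(iii) of \cite[Theorem 1]{BJ}. Otherwise we use Theorem~\ref{large}.

The two sporadic cases with $p\geq 41$ have $|G|<6p$. Families I, V, VIII and XI--XIV have $|G|\leq 4p+64<6p$. In family II we have $d\equiv 1$ mod~$4$, since $g$ is even, so $|G|=4gd/(d-1)\leq 5g<6p$. Families IX and X give the signatures $(3,3,2g+1)$ and $(3,3,g+2)$. The other families have signatures $(2,m_2,m_3)$, and for these $|G|>6p$ is equivalent to $1/m_2+1/m_3>1/6$.
\begin{itemize}
\item In family III this says that $1/a+1/b>d/3$. For $d=1$, either $\min(a,b)=2$, which is case (v) of \cite{BJ}, or $\min(a,b)=3$, which gives $(2,6,g+2)$, or $\{a,b\}$ is one of $\{4,5\}$, $\{4,7\}$, $\{4,9\}$, $\{4,11\}$, $\{5,6\}$, $\{5,7\}$, with $p\leq 29$. For $d=3$ we need $\min(a,b)=1$, which gives $(2,6,3g)$. For $d\geq 5$ only $p=3$ arises.
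\item In family IV it says that $1/a+1/b>2d/3$, so $d=1$. Either $a=1$, which is case (vi) of \cite{BJ}, or $b=2$ and $a\in\{3,5\}$, with $p\leq 13$.
\item In family VI it forces $d=1$, which is case (iv) of \cite{BJ}.
\item In family VII it forces $d=1$ and $3^ea\varepsilon<24$. The resulting values of $g-1$ are $1,5,19,23,37$ and $55$, and none is a prime $p\geq 41$.
\end{itemize}
Finally, family III with $d=1$, $a=3$ and $b=(p+3)/2$ gives an action of order $6p+18$ for every $p\geq 41$. This is the largest order outside the six families, and it is at least $\lambda p$ exactly when $p\leq 18/(\lambda-6)$. \qed

\section*{Appendix. Tables}

\noindent{\bf Table 1.} {\it Triples for basic groups.} Here $0\leq i<e$ and $\varepsilon,\varepsilon'\in\{1,2\}$. Also $q\geq 5$ is prime, and $\{\alpha,\beta\}=\{(q\pm1)/2\}$ with $\alpha$ odd. The number $\nu$ refers to a fixed choice of all these parameters.

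{\small
$$\begin{array}{r|l|c|c|c|c}
 & H & |H| & (k_1,k_2,k_3) & (t_1,t_2,t_3) & \nu\\ \hline
1 & 1 & 1 & (1,1,1) & (1,1,1) & 1\\
2 & D_{2^s},\ s\geq1 & 2^{s+1} & (2,2,2^s) & (2,2,2) & 1\\
3 & \text{quaternion},\ s\geq2 & 2^{s+1} & (4,4,2^s) & (2,2,2) & 1\\
4 & SD_{2^s},\ s\geq3 & 2^{s+1} & (2,4,2^s) & (2,2,2) & 1\\
5 & A_4[e] & 4\cdot3^e & (3^e,3^e,2\cdot3^i) & (1,1,3^{e-i}) & \varphi(3^i)\\
6 & \SL_2(3)[e] & 8\cdot3^e & (3^e\varepsilon,3^e\varepsilon',4\cdot3^i) & (1,1,3^{e-i}) & \varphi(3^i)\\
7 & S_4[e] & 8\cdot3^e & (2,4,3^e) & (1,1,2) & 1\\
8 & 2^+S_4[e] & 16\cdot3^e & (2,8,3^e\varepsilon) & (1,1,2) & 1\\
9 & 2^-S_4[e] & 16\cdot3^e & (4,8,3^e\varepsilon) & (1,1,2) & 1\\
10 & \PSL_2(q) & 2\alpha\beta q & (\alpha,\beta,q) & (1,1,1) & \varphi(\alpha)\varphi(\beta)/2\\
11 & \SL_2(q) & 4\alpha\beta q & (\varepsilon\alpha,2\beta,\varepsilon'q) & (1,1,1) & \varphi(\alpha)\varphi(\beta)/2\\
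12 & \PGL_2(q) & 4\alpha\beta q & (2\alpha,2\beta,q) & (1,1,2) & \varphi(\alpha)\varphi(\beta)\\
13 & 2^+\PGL_2(q) & 8\alpha\beta q & (2\alpha,4\beta,\varepsilon q) & (1,1,2) & \varphi(\alpha)\varphi(\beta)\\
14 & 2^-\PGL_2(q) & 8\alpha\beta q & (4\alpha,4\beta,\varepsilon q) & (1,1,2) & \varphi(\alpha)\varphi(\beta)
\end{array}$$}

\medskip
\noindent{\bf Table 2.} {\it Families with $|G|>4(g-1)$ and $p\nmid|G|$.} The positive integers $a,b,d$ are pairwise coprime, $a$ and $d$ are odd, and $b'$ is the odd part of $b$. In VI and VII, $e\geq1$, $3\nmid ad$ and $\varepsilon\in\{1,2\}$. In IX and X, every prime dividing $a$ is congruent to $1$ mod~$3$. The semidirect products are those of Section~3. In IX, X, XI and XIII, any action which is non-trivial on each Sylow subgroup of the normal cyclic factor is allowed.

{\small
$$\begin{array}{r|l|l|l}
 & \sigma & G & \text{conditions}\\ \hline
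\mathrm{I} & (2,4g,4g) & C_{4g} & \\
\mathrm{II} & (2,ad,2d) & C_d\times D_a & 2g=a(d-1)\\
\mathrm{III} & (2,2ad,2bd) & C_d\times(C_{ab'}\rtimes D_{2b/b'}) & p=abd-a-b\\
\mathrm{IV} & (2,4ad,4bd) & C_d\times(C_{ab'}\rtimes SD_{4b/b'}) & p=2abd-a-b,\ \ 2\mid b\\
\mathrm{V} & (2,g+3,g+3) & V_4\rtimes C_{g+3} & 3\mid g\\
\mathrm{VI} & (2,4d,3^ead) & C_d\times(C_a\rtimes S_4[e]) & p=3^ea(2d-1)-4\\
\mathrm{VII} & (2,8d,3^ead\varepsilon) & C_d\times(C_a\rtimes 2^+S_4[e]) & p=3^ea(4d-1)-8/\varepsilon\\
\mathrm{VIII} & (2,3d,5d) & C_d\times A_5 & p=15d-16,\ \gcd(d,30)=1\\
\mathrm{IX} & (3,3,2g+1) & C_a\rtimes C_3 & 2g+1=a\\
\mathrm{X} & (3,3,g+2) & C_a\rtimes A_4\ \text{or}\ C_a\rtimes\SL_2(3) & g+2=2a\ \text{or}\ 4a\ \text{respectively}\\
\mathrm{XI} & (4,4,g+1) & C_{g+1}\rtimes C_4 & \\
\mathrm{XII} & (4,4,2g) & \text{dicyclic of order }4g & \\
\mathrm{XIII} & (2,2,2,g+1) & C_{g+1}\rtimes V_4 & \\
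\mathrm{XIV} & (2,2,2,2g) & D_{2g} &
\end{array}$$}

\medskip
\noindent{\bf Table 3.} {\it Sporadic cases with $p\geq7$, $|G|>4(g-1)$ and $p\nmid|G|$.}

{\small
$$\begin{array}{r|l|l}
p & \sigma & G\\ \hline
7 & (3,10,10) & C_5\times D_3\\
7 & (5,6,6) & C_3\times D_5\\
7 & (3,4,8) & 2^-S_4\\
7 & (2,2,3,5) & D_{15}\\
11 & (4,6,8) & C_3\rtimes SD_8,\ \ 2^-S_4\\
13 & (3,4,5) & \SL_2(5)
\end{array}
\qquad
\begin{array}{r|l|l}
p & \sigma & G\\ \hline
19 & (3,4,10) & \SL_2(5)\\
23 & (3,4,7) & \PSL_2(7)\\
23 & (4,5,6) & \SL_2(5),\ \ \PGL_2(5)\\
29 & (4,6,10) & C_{15}\rtimes D_4,\ \ \SL_2(5)\\
67 & (3,7,8) & \SL_2(7)\\
79 & (3,8,14) & \SL_2(7)
\end{array}$$}

\end{document}
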